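\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cu}{c_{\mathrm{u}}}
\newcommand{\cw}{c_{\mathrm{w}}}

\begin{document}

\title[Tonelli orbits with prescribed subcritical energy]{Periodic orbits of Tonelli systems with prescribed subcritical energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tonelli Lagrangian on an oriented closed surface has a minimal boundary on every subcritical energy level, and infinitely many periodic orbits of negative action on almost every level below the Ma\~n\'e critical value of the universal cover. We study the remaining levels. We prove that a prescribed level has infinitely many periodic orbits unless it carries a special invariant measure, supported on orbits without conjugate points. We then show that ``almost every'' cannot be replaced by ``every''. On each oriented closed surface there is a smooth magnetic system with a subcritical level whose minimal boundary is the only periodic orbit of negative action. On the 2-sphere there is a rotationally symmetric $C^2$ Tonelli Lagrangian with a subcritical level containing exactly six periodic orbits. No smooth rotationally symmetric example of the latter kind exists.
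\end{abstract}

\maketitle

\section{Introduction}

Since the work of Taimanov \cite{Tai}, continued in \cite{CMP,AM}, it has been known that the low energy levels of a Tonelli system on a closed surface contain local minimizers of the action. Asselle, Benedetti and Mazzucchelli \cite{ABM} gave this result its sharp form by means of minimal boundaries. As in Bangert's waist theorem \cite{Ban}, such a minimizer is expected to force infinitely many other periodic orbits. Below the Ma\~n\'e critical value the Palais--Smale condition is not available, and this expectation has only been confirmed for almost every energy \cite{AMMP,AM}. Whether it holds for every energy is recorded as an open problem in \cite{AABMT}. In this paper we give a criterion that applies to a prescribed energy, and we construct energy levels on which the expectation fails.

\subsection{The setting}
Let $M$ be an oriented closed surface and $L:\Tan M\to\R$ a Tonelli Lagrangian: $L$ is fiberwise superlinear, with positive definite fiberwise Hessian. It is $C^\infty$ unless we say otherwise. We write $\phi^t$ for its Euler--Lagrange flow, $X_L$ for the generator of $\phi^t$, $E$ for the energy, and $H$ for the dual Hamiltonian. The action at energy $e$ of a curve $\gamma:[0,T]\to M$ is
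\[
\SSS_e(\gamma)=\int_0^T\big(L(\gamma,\dot\gamma)+e\big)\,\diff t .
\]
On closed curves of arbitrary period, the critical points of $\SSS_e$ are the periodic orbits with energy $e$, and its local minimizers are called \textbf{waists}. When we count periodic orbits, we identify an orbit with its iterates and time shifts.

We set $e_0(L)=\max E(\cdot,0)$. The Ma\~n\'e critical values $\cu(L)\le c_0(L)\le c(L)$ are the least energies at which $\SSS_e$ is non-negative on contractible, on null-homologous, and on all closed curves respectively. They coincide when $M=S^2$. A \textbf{minimal boundary} is a minimizer of $\SSS_e$ among the oriented boundaries of open subsets of $M$. The following is known.
\begin{itemize}
\item[(A)] Each $e\in(e_0(L),c_0(L)]$ has a minimal boundary. Its components are simple waists. Its action is negative if $e<c_0(L)$, and zero if $e=c_0(L)$ \cite[Theorem 1.1, Lemma 2.6]{ABM}.
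\item[(B)] Almost every $e\in(e_0(L),\cu(L))$ has infinitely many periodic orbits with negative action \cite{AMMP}, \cite[Theorem 1.2]{AM}.
\item[(C)] If $M=S^2$ and $e_0(L)<c(L)$, there is $\cw(L)>c(L)$ such that every $e\in(c(L),\cw(L))$ has infinitely many periodic orbits \cite[Theorem 1.4]{ABM}.
\end{itemize}
Perturbative versions of (B) and (C) in higher dimension are proved in \cite{AM2}. For magnetic systems, a contractible periodic orbit on every sufficiently low level was recently found in \cite{AsBM}.

\subsection{Results on prescribed energies}
Let $e>e_0(L)$. An orbit with energy $e$ is \textbf{without conjugate points} if, on each of its compact arcs, the second variation of $\SSS_e$ with fixed endpoints and free time is non-negative. We denote by $K_e\subset E^{-1}(e)$ the compact invariant set formed by these orbits. A \textbf{neutral measure} with energy $e$ is an invariant probability measure $\mu$ supported in $K_e$ such that
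\[
\int (L+e)\,\diff\mu=0\qquad\text{and}\qquad\int\beta(X_L)\,\diff\mu=0
\]
for every closed 1-form $\beta$ defined on some neighborhood of $K_e$ in $\Tan M$. The second condition says that the asymptotic cycle \cite{Sch} of $\mu$ bounds in every neighborhood of $K_e$. The basic example is a Reeb component: an annulus in $M$ foliated by orbits, whose boundary consists of two periodic orbits running in opposite directions.

\begin{thm}\label{t:main}
Let $M$ be an oriented closed surface, $L$ a Tonelli Lagrangian, and $e\in(e_0(L),\cu(L)]$. If there is no neutral measure with energy $e$, then there are infinitely many periodic orbits with energy $e$. If moreover $e<\cu(L)$, infinitely many of them have negative action.
\end{thm}

The hypothesis is open in $e$, and can fail only if there is a whole continuum of orbits without conjugate points (Proposition~\ref{p:neutral}). No non-degeneracy of the periodic orbits is assumed. Theorem~\ref{t:main} does not contain (B), but it confines the exceptional energies of (B) to the closed set of those that carry a neutral measure. It also lets us extend (C) across the critical value.

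\begin{cor}\label{c:across}
Let $L:\Tan S^2\to\R$ be a Tonelli Lagrangian with $e_0(L)<c(L)$ and with no neutral measure of energy $c(L)$. There is $c_-<c(L)$ such that every $e\in(c_-,\cw(L))$ has infinitely many periodic orbits. The assumption on neutral measures holds, for instance, if the Mather set is a single periodic orbit and all the orbits with energy $c(L)$ through some point of $S^2$ have conjugate points.
\end{cor}

Contreras \cite{Con} associated invariant measures of zero action to Palais--Smale sequences with diverging periods. Bahri and Taimanov \cite{BT} and Assenza \cite{Ass} bounded the period by the Morse index, under curvature assumptions that force every orbit to have conjugate points. Our proof is related to both ideas. The new point is that a loss of compactness produces an entire path of long, almost minimizing curves, and this path supplies the homological condition.

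In the presence of a symmetry no hypothesis is needed.

\begin{thm}\label{t:symmetric}
Let $L:\Tan S^2\to\R$ be a smooth Tonelli Lagrangian with $e_0(L)<c(L)$ that is invariant under the rotations about an axis. Then every $e\in(e_0(L),\cw(L))$ has infinitely many periodic orbits.
\end{thm}

\subsection{Results on exceptional energies}
The hypothesis of Theorem~\ref{t:main} cannot be dropped, and (B) does not hold for every energy. In fact, the number of periodic orbits of negative action provided by (A) is optimal.

\begin{thm}\label{t:one}
On every oriented closed surface there are a smooth magnetic Lagrangian $L(q,v)=\frac12g_q(v,v)+\theta_q(v)$ and an energy $e\in(e_0(L),\cu(L))$ with exactly one periodic orbit of non-positive action. This orbit is the minimal boundary.
\end{thm}

One may still hope for infinitely many periodic orbits of arbitrary action on every subcritical level. This is false for $C^2$ Lagrangians, the class in which Tonelli systems are usually defined (see, e.g., \cite{Fat}).

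\begin{thm}\label{t:six}
There are a rotationally symmetric Tonelli Lagrangian $L:\Tan S^2\to\R$ of class $C^2$ and an energy $e\in(e_0(L),c(L))$ with exactly six periodic orbits. The Lagrangian is $C^\infty$ outside the fibers over three parallels.
\end{thm}

The previous examples on $S^2$ with finitely many periodic orbits that we know of lie outside this range. They are supercritical \cite{Kat}, have energy below $e_0(L)$ \cite{AM}, or have a non-exact magnetic field \cite{Ben}. In our example, the infinite twisting near the waist is undone by periodic orbits running in the opposite direction. This mechanism is that of Wilson's plug \cite{Wil}, and the difficulty is to make it compatible with convexity. The regularity is the same as in the counterexample of Ginzburg and G\"urel \cite{GG} to the Hamiltonian Seifert conjecture in $\R^4$, although the constructions are different.

By Theorem~\ref{t:symmetric}, the example cannot be made smooth while keeping its symmetry. We do not settle the one remaining case: whether a $C^\infty$ Lagrangian without symmetry can have only finitely many periodic orbits on a level in $(e_0(L),\cu(L)]$. By Theorem~\ref{t:main}, such a level would carry a neutral measure.

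\subsection{Organization of the paper}
Section~\ref{s:neutral} contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:across}. In Section~\ref{s:symmetric} we describe rotationally symmetric systems and prove Theorem~\ref{t:symmetric}. The examples of Theorems~\ref{t:one} and~\ref{t:six} are built in Sections~\ref{s:one} and~\ref{s:six}, which are independent of Section~\ref{s:neutral}.

\section{Energy levels without neutral measures}\label{s:neutral}

\subsection{The functional setting}
Fix $e>e_0(L)$ and write $\SSS=\SSS_e$. As in \cite[Section 2.5 and Appendix A]{ABM}, we modify $L$ far from $E^{-1}(e)$ so that it becomes fiberwise quadratic outside a compact set. This does not change the orbits and the waists with energy $e$. It does not change whether $\SSS$ takes negative values on contractible curves either, since the infimum of $\SSS$ over the reparametrizations of a curve depends only on $\{H\le e\}$.

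We regard $\SSS$ as a function on $\Lambda=W^{1,2}(\R/\Z,M)\times(0,\infty)$, with the product metric, and write $T(\zeta)$ for the period of $\zeta\in\Lambda$. A subset of $\Lambda$ is called \textbf{bounded} if $T$ is bounded above on it. We shall use the following facts.
\begin{itemize}
\item[(F1)] The functional $\SSS$ is $C^{1,1}$. A bounded Palais--Smale sequence at level $c$ has a convergent subsequence, provided $c\ne0$ or the periods stay away from $0$. Along an anti-gradient flow line, the period can approach $0$ only if the action tends to $0$. If $\SSS\ge0$ on contractible curves, then $\SSS$ is bounded below on each component of $\Lambda$ \cite[Sections 3--5]{Abb}.
\item[(F2)] There is $\rho>0$ such that, if $d(q_0,q_1)\le\rho$, a unique short orbit with energy $e$ minimizes $\SSS$ among the arcs from $q_0$ to $q_1$ contained in the ball of radius $\rho$ about $q_0$. It depends continuously on its endpoints, and collapses to a point when $q_0=q_1$ \cite[Lemma 2.3]{AM}. We call its action $\Phi(q_0,q_1)$.
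\item[(F3)] Every iterate of a waist is a waist \cite[Lemma 4.1]{AMP}, \cite{AM}.
\item[(F4)] Suppose that all the iterates of a periodic orbit $\gamma$ lie on isolated critical circles. Then, for large $n$, the circle of $\gamma^n$ has a neighborhood that meets at most one component of $\{\SSS<\SSS(\gamma^n)\}$ \cite[Theorem 2.6]{AMMP}, \cite[Section 4.1]{AM}.
\end{itemize}
By (F1), the usual deformation lemmas hold on bounded sets at non-zero levels. Also by (F1), an isolated critical circle of waists has a bounded neighborhood on whose boundary the infimum of $\SSS$ is strictly larger than on the circle.

\subsection{Stable curves}
We say that $\zeta\in\Lambda$ is \textbf{$\epsilon$-stable} if there is no path $\zeta_s$ in $\Lambda$, $s\in[0,1]$, with $\zeta_0=\zeta$ and
\[
\SSS(\zeta_s)\le\SSS(\zeta),\qquad T(\zeta_s)\ge\tfrac12T(\zeta),\qquad \SSS(\zeta_1)\le\SSS(\zeta)-\epsilon .
\]

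\begin{lem}\label{l:windows}
Let $\zeta_k$ be $\epsilon_k$-stable, with $\epsilon_k\to0$ and $T(\zeta_k)\to\infty$, and let $t_k\in\R$. A subsequence of the curves $\zeta_k(t_k+\cdot):\R\to M$ converges in $W^{1,2}_{\mathrm{loc}}$ to an orbit with energy $e$ without conjugate points.
\end{lem}

\begin{proof}
We may assume $t_k=0$. Fix $R>0$. A deformation of the arc $\zeta_k|_{[-R,R]}$ with fixed endpoints and free time defines a deformation of $\zeta_k$ that shortens the period by at most $2R$. Hence, for large $k$, such a deformation cannot lower the action by $\epsilon_k$ unless the action exceeds its initial value along the way. We apply this three times.

First, slow the arc down by a factor $\lambda\in[1,2]$. The resulting action $s_k(\lambda)$ is convex in $\lambda$, and so $s_k(2)>s_k(1)-\epsilon_k$. Since $L$ is quadratic at infinity, $s_k(2)\le\frac34s_k(1)+CR$. Thus $s_k(1)$ is bounded above, and a subsequence of $\zeta_k$ converges to some $\gamma:\R\to M$, locally uniformly and weakly in $W^{1,2}_{\mathrm{loc}}$.

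Second, let $[a,b]$ be so short that $\gamma([a,b])$ has diameter less than $\rho/2$. Replace $\zeta_k|_{[a,s]}$ by the minimizer of (F2), and let $s$ run from $a$ to $b$. The action never exceeds its initial value, and therefore
\[
\SSS(\zeta_k|_{[a,b]})\le\Phi(\zeta_k(a),\zeta_k(b))+\epsilon_k .
\]
By lower semicontinuity, $\gamma|_{[a,b]}$ is the minimizer of (F2), and the actions converge. So $\gamma$ is an orbit with energy $e$. Since $L$ is fiberwise uniformly convex, the convergence is strong in $W^{1,2}_{\mathrm{loc}}$.

Third, suppose that the second variation of $\gamma|_{[-R,R]}$ is negative in a direction given by a smooth vector field $\xi$ along $\gamma$ and by a rate $\lambda$ of time dilation. Extend $\xi(t)$ to vector fields $Y_t$ on $M$, smooth in $t$, with $Y_{\pm R}=0$. Let $\Psi_t^s$ be the flow of $Y_t$. For an arc $\zeta:[-R,R]\to M$, let $f_\zeta(s)$ be the action of $t\mapsto\Psi^s_t(\zeta(t))$ slowed down by the factor $1+s\lambda$. Then $f_\gamma''(0)<0$. Strong convergence and the quadratic growth of $L$ give $f_{\zeta_k}\to f_\gamma$ in $C^2$ near $s=0$. Hence there are $\kappa,s_0>0$ such that $f_{\zeta_k}''\le-\kappa$ on $[-s_0,s_0]$ for large $k$. Moving from $s=0$ in a suitable direction, $f_{\zeta_k}$ decreases monotonically by at least $\kappa s_0^2/2$. This contradicts stability.
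\end{proof}

\begin{lem}\label{l:valley}
If there is no neutral measure with energy $e$, there is $\epsilon>0$ with the following property. Let $U\subset\Lambda$ be open and connected. Suppose that, for some $\ell$, the curves in $U\cap\{T\ge\ell\}$ are $\epsilon$-stable and $|\SSS|$ is bounded on them. Then $U$ is bounded.
\end{lem}

\begin{proof}
Otherwise, for each $k$ there is an unbounded $U$ satisfying the assumptions with $\epsilon=1/k$. In it we find a path $\zeta^k_s$, $s\in[0,1]$, of $\frac1k$-stable curves with periods at least $k$, such that
\begin{equation}\label{e:ratio}
T(\zeta^k_1)\ge k\big(T(\zeta^k_0)+|\SSS(\zeta^k_1)|\big).
\end{equation}

For small $\tau>0$, the map $j(z)=(\pi(z),\pi(\phi^\tau z))$ is a diffeomorphism from a neighborhood of $E^{-1}(e)$ in $\Tan M$ onto an open subset of $M\times M$; here $\pi:\Tan M\to M$ is the projection. By Lemma~\ref{l:windows}, for large $k$ each curve $\zeta=\zeta^k_s$ has a continuous lift
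\[
\hat\zeta(t)=j^{-1}\big(\zeta(t),\zeta(t+\tau)\big),
\]
which depends continuously on $s$. The same lemma shows that, as $k\to\infty$, the following quantities tend to $0$ uniformly in $s$ and $t$:
\begin{gather*}
d\big(\hat\zeta(t),K_e\big),\qquad \max_{u\in[0,1]}d\big(\hat\zeta(t+u),\phi^u\hat\zeta(t)\big),\\
\SSS(\zeta|_{[t,t+1]})-\int_0^1(L+e)\big(\phi^u\hat\zeta(t)\big)\,\diff u,\qquad
\int_{\hat\zeta|_{[t,t+1]}}\beta-\int_0^1\beta(X_L)\big(\phi^u\hat\zeta(t)\big)\,\diff u .
\end{gather*}
Here $\beta$ is any fixed closed 1-form defined near $K_e$. Being closed, it can be integrated along continuous curves.

Let $\mu$ be a weak limit of the probability measures equidistributed in time along $\hat\zeta^k_1$. By the first line, $\mu$ is invariant and supported in $K_e$. Averaging the second line in $t$, we get, along a subsequence,
\[
\int(L+e)\,\diff\mu=\lim\frac{\SSS(\zeta^k_1)}{T(\zeta^k_1)},\qquad
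\int\beta(X_L)\,\diff\mu=\lim\frac1{T(\zeta^k_1)}\int_{\hat\zeta^k_1}\beta .
\]
For large $k$, the loops $\hat\zeta^k_1$ and $\hat\zeta^k_0$ are homotopic within the domain of $\beta$. Thus
\[
\Big|\int_{\hat\zeta^k_1}\beta\Big|=\Big|\int_{\hat\zeta^k_0}\beta\Big|\le C_\beta\,T(\zeta^k_0).
\]
By \eqref{e:ratio} both limits vanish, and $\mu$ is neutral.
\end{proof}

\subsection{The first unbounded sublevel}
For $\gamma\in\Lambda$ and $c>\SSS(\gamma)$, let $U(\gamma,c)$ be the component of $\{\SSS<c\}$ that contains $\gamma$. If $\gamma$ is a waist on an isolated critical circle, then
\[
c_\gamma:=\sup\big\{c\ \big|\ U(\gamma,c)\text{ is bounded}\big\}>\SSS(\gamma).
\]

\begin{lem}\label{l:pass}
Suppose that there is no neutral measure with energy $e$, and let $\gamma$ be as above. Assume that $c=c_\gamma$ is finite and non-zero, and that only finitely many critical circles have action near $c$. Then $U=U(\gamma,c)$ is bounded. Moreover, there is a critical circle at level $c$ all of whose neighborhoods meet both $U$ and another component of $\{\SSS<c\}$.
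\end{lem}

\begin{proof}
Let $\epsilon$ be given by Lemma~\ref{l:valley}. Choose $c_1\in(c-\epsilon,c)$ with $c_1>\SSS(\gamma)$, such that $[c_1,c)$ contains neither $0$ nor a critical value. We claim that
\[
U\cap\{\SSS<c_1\}=U(\gamma,c_1).
\]
Indeed, a path in $U$ from $\gamma$ to a point of $\{\SSS<c_1\}$ lies in $U(\gamma,c')$ for some $c'<c$. This set is bounded and invariant under the anti-gradient flow. By (F1), the flow pushes the path into $\{\SSS<c_1\}$, and the claim follows.

In particular, $T<\ell$ on $U\cap\{\SSS<c_1\}$ for some $\ell$. The curves in $U\cap\{T\ge2\ell\}$ then have action in $[c_1,c)$. They are $\epsilon$-stable, since a path violating stability would stay in $U$ and end in $\{\SSS<c_1\}\cap\{T\ge\ell\}$. By Lemma~\ref{l:valley}, $U$ is bounded.

Suppose that the second assertion fails. Then the critical circles at level $c$, if any, have disjoint bounded open neighborhoods $W_i$ such that either $W_i\cap U=\varnothing$ or $W_i\cap\{\SSS<c\}\subset U$. Let $V$ be the union of $U$ and of those $W_i$ that meet $U$. It is open and closed in $\{\SSS<c\}\cup\bigcup W_i$, and $T\le\ell'$ on $V$ for some $\ell'$.

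For every $\delta>0$ the set $U(\gamma,c+\delta)$ is unbounded. So there is a path in $\{\SSS<c+\delta\}\cap\{T\le\ell'+2\}$ from $\gamma$ to a curve of period $\ell'+2$. If $\delta$ is small, the deformation lemma pushes this path into $\{\SSS<c\}\cup\bigcup W_i$ while changing the periods by less than $1$. The new path starts in $V$ and ends outside $V$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We begin with a bound that comes from Bangert's method of pulling one loop at a time \cite{Ban}. Let $\gamma$ be a closed curve, and $\zeta$ a contractible loop based at $\gamma(0)$ with $\SSS(\zeta)\le0$. Choose a path of based loops $\zeta_s$ from the collapsed loop to $\zeta$, with action less than some constant $C$. The concatenations $\gamma^n*\zeta^j*\zeta_s$, for $j\ge0$, form an unbounded path starting at $\gamma^n$. Hence
\begin{equation}\label{e:bangert}
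c_{\gamma^n}\le n\,\SSS(\gamma)+C\qquad\text{for all }n.
\end{equation}

\emph{The case $e<\cu(L)$.} Assume that only finitely many periodic orbits have negative action. By (A), one of them is a waist $\gamma$. By (F3), its iterates are waists, and they lie on isolated critical circles. A loop $\zeta$ as above exists: iterate a contractible curve of negative action many times, and join it to $\gamma(0)$. By \eqref{e:bangert}, $c_{\gamma^n}\to-\infty$. For large $n$, Lemma~\ref{l:pass} gives a critical circle at level $c_{\gamma^n}$ all of whose neighborhoods meet two components of $\{\SSS<c_{\gamma^n}\}$. These circles belong to higher and higher iterates of finitely many orbits, contradicting (F4).

\emph{The case $e=\cu(L)$, $M\ne S^2$.} Take a component of $\Lambda$ consisting of non-contractible curves, and let $c$ be the infimum of $\SSS$ on it, which is finite by (F1). Let $U$ be a component of $\{\SSS<c+\epsilon\}$ inside it, with $\epsilon$ as in Lemma~\ref{l:valley}. All the curves in $U$ are $\epsilon$-stable, so $U$ is bounded. Their periods are also bounded away from $0$, because they are non-contractible and have bounded action. By (F1), $U$ contains a periodic orbit. We thus get a periodic orbit in each of the infinitely many primitive homology classes.

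\emph{The case $e=c(L)$, $M=S^2$.} Assume that there are only finitely many periodic orbits. Since $\SSS\ge0$, (A) provides a waist $\gamma$ with $\SSS(\gamma)=0$. By \eqref{e:bangert} with $\zeta=\gamma$, we have $c_{\gamma^n}\in(0,C]$. Only finitely many critical circles have action in $(0,C+1]$, and so Lemma~\ref{l:pass} applies. Along an infinite sequence of $n$, the values $c_{\gamma^n}$ are equal to the same $c$. The components $U(\gamma^n,c)$ are bounded, so infinitely many of them are distinct. They all meet $\{T\le T_0+1\}$, where $T_0$ is the largest period of a critical point at level $c$.

By (F1), for small $\delta>0$ there is no critical value in $[c-\delta,c)$, and $\|\nabla\SSS\|>\delta$ on $\{c-\delta\le\SSS\le c\}\cap\{T_0+1\le T\le T_0+2\}$. A flow line starting in $\{\SSS<c\}\cap\{T\le T_0+1\}$ therefore reaches
\[
Y=\{\SSS\le c-\delta\}\cap\{T\le T_0+2\}.
\]
We obtain a sequence $(\Gamma_k,T_k)\in Y$ whose terms lie in distinct components of $\{\SSS<c\}$.

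The kinetic energies of these curves are bounded, so we may assume that $T_k\to T_\infty$ and that $\Gamma_k$ converges uniformly. Suppose that $T_\infty>0$, and interpolate linearly between $(\Gamma_k,T_k)$ and $(\Gamma_l,T_l)$, in exponential coordinates along a smooth loop close to the limit. The function $(v,T)\mapsto TL(q,v/T)$ is convex and $|\partial_qL|\le C(1+|v|^2)$. Hence the action along the interpolation is at most $c-\delta+o(1)$ as $k,l\to\infty$. If $T_\infty=0$, the loops shrink to a point, and the same interpolation joins them in $\{\SSS<c\}$ to the constant loops of small period at that point. In both cases the terms with large $k$ lie in a single component, a contradiction.
\end{proof}

\subsection{Neutral measures}

\begin{prop}\label{p:neutral}
The energies that carry a neutral measure form a closed subset of $(e_0(L),\infty)$. Moreover, let $z$ lie in the support of a neutral measure with energy $e$, and let $D\subset E^{-1}(e)$ be a small closed disk centered at $z$ and transverse to the flow. Then the component of $z$ in $K_e\cap D$ is not a single point.
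\end{prop}

\begin{proof}
A negative direction of the second variation persists on nearby orbits. So, if $e_k\to e$, every neighborhood of $K_e$ contains $K_{e_k}$ for large $k$. It follows that a weak limit of neutral measures with energies $e_k$ is neutral.

If the component of $z$ is $\{z\}$, then $z$ lies in an open and closed subset $C$ of $K_e\cap D$ that avoids $\partial D$. Let $\chi:D\to[0,1]$ be smooth, equal to $1$ near $C$, and equal to $0$ near $\partial D$ and near the rest of $K_e\cap D$. Let $h\ge0$ be a bump function of the flow time $t$ in a flow box around $D$, with $h(0)>0$. The form $\beta=\chi\,h(t)\,\diff t$ is closed near $K_e$. We extend it off the energy level by a retraction. Since $\beta(X_L)$ is non-negative on $K_e$ and positive at $z$, the measure is not neutral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:across}]
The first assertion follows from Theorem~\ref{t:main}, Proposition~\ref{p:neutral} and (C). A neutral measure with energy $c(L)$ is action minimizing. Under the stated assumptions, it is therefore supported on the single orbit of the Mather set, which is a simple closed curve by Mather's graph theorem. If all the orbits through $q$ have conjugate points, $K_{c(L)}$ lies over $S^2\setminus\{q\}\cong\R^2$. The differential of the direction angle of the velocity is then a closed 1-form near $K_{c(L)}$. Its integral along a simple closed curve is $\pm2\pi$, a contradiction.
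\end{proof}

\section{Rotationally symmetric systems}\label{s:symmetric}

\subsection{The reduced dynamics}\label{s:reduced}
Let $L:\Tan S^2\to\R$ be a rotationally symmetric Tonelli Lagrangian of class at least $C^2$, and let $e>e_0(L)$. We denote by $x$ a coordinate along the meridians, by $\varphi\in\R/2\pi\Z$ the longitude, and by $(y,p)$ the conjugate momenta. The function $p$ is a first integral.

Over the parallel $x$, the set $\{H\le e\}$ is a convex oval in the $(y,p)$-plane. Let $[a(x),b(x)]$ be its projection to the $p$-axis. Let $w(x,p)$ be the length of its chord at height $p$, with $w=0$ for $p\notin[a(x),b(x)]$. Near the poles, $a<0<b$ and both functions tend to $0$.

The orbits that run along parallels correspond to the critical points of $b$ (with $p=b(x)$ and $\dot\varphi>0$) and to those of $a$ (with $p=a(x)$ and $\dot\varphi<0$). Along any other orbit, $x$ moves back and forth in a component $J$ of $\{a\le p\le b\}$, or converges to one of these parallels. Suppose that $J=J(p)$ is a compact interval containing no critical point of $a$ or $b$ with critical value $p$. Then the orbits over $J$ fill a torus. Since $\diff\varphi/\diff x=-\partial y/\partial p$ along the orbits, each full oscillation of $x$ advances the longitude by
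\begin{equation}\label{e:rotation}
\Delta\varphi=-\frac{\diff}{\diff p}\int_{J(p)}w(x,p)\,\diff x .
\end{equation}
The torus is filled by periodic orbits if $\Delta\varphi\in\pi\Q$, and contains none otherwise.

\subsection{Smooth systems}
For smooth systems, convexity prevents the total area
\[
A(p)=\int w(x,p)\,\diff x
\]
from being Lipschitz at a degenerate critical value.

\begin{lem}\label{l:poisson}
Let $L$ be smooth and $p_0\ne0$. If $A$ is Lipschitz near $p_0$, then all the critical points of $a$ and $b$ with value $p_0$ are non-degenerate.
\end{lem}

\begin{proof}
For a function $f$ of $p$, put
\[
P_\epsilon f=\frac1\pi\int_\R\frac{\epsilon\,f(p)}{(p-p_0)^2+\epsilon^2}\,\diff p-f(p_0).
\]
If $f$ is Lipschitz near $p_0$ and $f=O(1+|p|^{1/2})$, then $P_\epsilon f=O(\epsilon\log\frac1\epsilon)$. This applies to $A$.

For $x$ near the poles, $w(x,p_0)=0$, and so $P_\epsilon w(x,\cdot)\ge0$. For $x$ in the remaining compact interval $I$, the function $w$ is the product of $\sqrt{(b-p)_+(p-a)_+}$ and a smooth positive function. Hence
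\[
w(x,p)=\beta(x)\sqrt{(b(x)-p)_+}+\alpha(x)\sqrt{(p-a(x))_+}+r(x,p),
\]
where $\alpha,\beta$ are continuous and positive, and $r(x,\cdot)$ is Lipschitz and $O(1+|p|^{1/2})$ uniformly in $x$. By Poisson's formula for $\operatorname{Re}\sqrt z$,
\[
P_\epsilon A\ge\int_I\big(\beta\,k_\epsilon(b-p_0)+\alpha\,k_\epsilon(p_0-a)\big)\,\diff x-O(\epsilon\log\tfrac1\epsilon),
\]
where $k_\epsilon(s)=\operatorname{Re}\sqrt{s+i\epsilon}-\sqrt{s_+}$. The function $k_\epsilon$ is non-negative, and is at least a constant times $\epsilon^{1/2}$ on $[-\epsilon,\epsilon]$. Near a degenerate critical point of $b$ with value $p_0$, we have $|b-p_0|\le\epsilon$ on an interval of length of order $\epsilon^{1/3}$, and likewise for $a$. Thus $P_\epsilon A$ would be at least a constant times $\epsilon^{5/6}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:symmetric}]
By (C), we may assume $e\le c(L)$. Suppose that there are only finitely many periodic orbits with energy $e$. Then $a$ and $b$ have finitely many critical points, and $\Delta\varphi$ is constant along each family of tori in $\{p\neq0\}$. By \eqref{e:rotation}, the continuous function $A$ is piecewise affine. We shall reach a contradiction by finding a family along which $|\Delta\varphi|\to\infty$.

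Suppose first that $p_0:=\min b<0$. By Lemma~\ref{l:poisson}, the critical points with value $p_0$ are non-degenerate. Let $[x_-,x_+]$ be a component of $\{a\le p_0\le b\}$ containing a minimum point of $b$. Since $b\ge p_0$, we have $a(x_+)=p_0$. The point $x_+$ is not a local extremum of $a$, and so $a'(x_+)>0$. Let $x_0\in(x_-,x_+)$ be the last critical point of $a$ or $b$ with value $p_0$. It is a local minimum of $b$ or a local maximum of $a$. Let $p$ tend to $p_0$, from above in the first case and from below in the second. There are components $J(p)$ converging to $[x_0,x_+]$. During one oscillation, their orbits spend a diverging time near the periodic orbit over $x_0$, and a bounded time elsewhere. Hence $|\Delta\varphi|\to\infty$. The case $\max a>0$ follows by reversing $\varphi$.

It remains to consider the case $a\le0\le b$. If both inequalities were strict away from the poles, a partition of unity would give a smooth invariant function $u$ with $H(q,\diff u(q))<e$ for all $q$. This would imply $e>c(L)$ \cite[Theorem A]{CIPP}. So let $x_0$ be the zero of $ab$ closest to the north pole, and say $b(x_0)=0$. As $p\downarrow0$, there are components $J(p)$ converging to the interval between that pole and $x_0$. The passage near the pole contributes a bounded angle, and we conclude as before.
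\end{proof}

\section{A level with one periodic orbit of negative action}\label{s:one}

In the following example, every orbit that gains negative action near the waist loses more near a degenerate orbit running in the opposite direction.

\begin{proof}[Proof of Theorem~\ref{t:one}]
We write $M$ as the cylinder $[-5,5]\times\R/2\pi\Z$, with a disk glued at one end and a compact surface at the other. Choose smooth functions $a<b$ on $[-5,5]$ with the following properties:
\begin{itemize}
\item $b(x)=2x^2-1$ for $|x|\le1$, and $b>0$ for $|x|\ge1$;
\item $a(x)=-1+(|x|-3)^3$ for $1\le|x|\le\frac72$, and $a\le-9$ for $|x|\le1$;
\item $a<0$ everywhere, and $a=-b$ for $|x|\ge4$.
\end{itemize}
Let $m>0$ be smooth, equal to $1$ for $|x|\le1$, and equal to a large constant $N$ for $\frac32\le|x|\le3$. On the cylinder we set
\[
r=\tfrac12(b-a),\qquad\vartheta=\tfrac12(a+b),\qquad g=m^2\diff x^2+r^2\diff\varphi^2,\qquad\theta=\vartheta\,\diff\varphi .
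\]
We extend $g$ arbitrarily, extend $\theta$ by zero, and take $e=\frac12$. In the cylinder, the momentum $p=r^2\dot\varphi+\vartheta$ is constant along the orbits, and on the level $e$ we have
\[
m^2r^2\dot x^2=(b-p)(p-a),\qquad L+e=1+\vartheta\dot\varphi=\frac{p\vartheta-ab}{r^2}.
\]

The parallel $x=0$ with $p=-1$ is a contractible periodic orbit $\gamma$ with action $-2\pi$. Hence $e_0(L)=0<e<\cu(L)$. We claim that every other periodic orbit has positive action.

The density $L+e$ is positive outside the cylinder and wherever $b>0$. Where $b\le0$, it can be non-positive only if $|p|\le 2|ab|/(|a|+|b|)$, and this quantity is less than $2$. It vanishes there if $p=0$, but only at isolated times. So we only need to consider the visits of a periodic orbit to the band $|x|\le1$ with momentum $p\in(-2,0)$. If $p=-1$, the orbit is $\gamma$, since the other such orbits are asymptotic to $x=0$.

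Let then $\epsilon=|p+1|\in(0,1)$. The visit lasts at most $C(1+|\log\epsilon|)$, and $L+e\ge-C$ during it, with $C$ independent of $N$ and $p$. After the visit, and before the next one, $|x|$ crosses the interval $[3-(2\epsilon)^{1/3},\,3-\epsilon^{1/3}]$. On this interval $0\le p-a\le3\epsilon$, so that $|\dot x|\le C\epsilon^{1/2}/N$, and moreover $L+e\ge1/C$. The crossing contributes at least a constant times $N\epsilon^{-1/6}$ to the action. For $N$ large this exceeds the loss during the visit, for all $\epsilon\in(0,1)$. The claim follows.

Finally, $\gamma$ is an oriented boundary, and by (A) the components of a minimal boundary are simple periodic orbits. Hence $\gamma$ is the minimal boundary.
\end{proof}

\section{A level with six periodic orbits}\label{s:six}

We use the coordinates of Section~\ref{s:reduced}, except that the momentum conjugate to $\varphi$ is now $p-\frac12$. The energy level $\Sigma$ will be the closure of a set
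\[
\big\{y^2=\Pi(x,p),\ |p|<1\big\},
\]
where $\Pi$ is even in $x$. Only the values of $\Pi$ near $\{\Pi\ge0\}$ matter. The fibers of $\Sigma$ have positive curvature provided
\[
D(\Pi):=\Pi_p^2-2\,\Pi\,\Pi_{pp}>0\quad\text{on }\{\Pi\ge0\}.
\]
Notice that $D(\Pi)=-4\Pi^{3/2}\partial_p^2\sqrt\Pi$ where $\Pi>0$. In view of \eqref{e:rotation}, we want the half area
\[
A_\Pi(p)=2\int_{x\ge0}\sqrt{\Pi_+}\,\diff x
\]
to be piecewise affine, with slopes outside $\pi\Q$.

We start from a model in which $A_\Pi$ is piecewise affine, but which is not $C^2$. We regularize it by making its three periodic orbits on the level $p=0$ logarithmically degenerate. This degeneracy leaves enough room to restore the area by a $C^2$ correction.

\subsection{The model}

\begin{lem}\label{l:integrals}
Let $\sigma>0$, $p\ge0$, $\omega=\sigma+ip$, and $W(t)=\sqrt{(\sigma^2-p^2-2p\sigma\cot t)_+}$. Then
\[
\int_0^\pi W\,\diff t=\pi\sigma,\qquad
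\int_0^\pi W\log\frac1{\sin t}\,\diff t=\pi\sigma\log\frac{2|\omega|}{\sigma}+\pi p\Big(\frac\pi2-\arg\omega\Big).
\]
\end{lem}

\begin{proof}
The case $p=0$ is classical. For $p>0$, put $v=2p\sigma$ and substitute $r=W(t)$. Then $1/\sin t=|r^2-\omega^2|/v$, and the two integrals become $\int_\R f\,\diff r$ and $\operatorname{Re}\int_\R f\cdot(h-\log v)\,\diff r$, where
\[
f(r)=\frac{v\,r^2}{(r^2-\omega^2)(r^2-\bar\omega^2)},\qquad h(r)=\log\big(-i(r-\bar\omega)\big)+\log\big(-i(r+\omega)\big).
\]
The function $h$ is holomorphic on the closed upper half-plane. There $f$ has poles at $\omega$ and $-\bar\omega$, with residues $\omega/4i$ and $\bar\omega/4i$. Moreover $h(\omega)=\overline{h(-\bar\omega)}=\log(4p|\omega|)+i(\arg\omega-\frac\pi2)$. The residue theorem gives both formulas.
\end{proof}

The model depends on a small parameter $\eta>0$. Put $\nu=\exp(-2/\eta^2)$. Let $\sigma=\sigma(p)$ be a smooth concave function on $[-1,1]$ with $|\sigma''|\le C/\nu$ and
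\[
\sigma=(1+\nu)(1+p)\ \text{ on }[-1,-\nu],\qquad \sigma=1-p\ \text{ on }[-\nu/4,1].
\]
We introduce two weights,
\[
m(t)=1+\eta\Big(\log\frac1{\sin t}-\kappa\Big),\quad t\in(0,\pi),\qquad
n(s)=1+\eta\,\ell(s),\quad s\in(0,\tfrac\pi2].
\]
The constant $\kappa$ is the mean of $\log(1/\sin t)$ with respect to $\diff t/\sqrt{\sin t}$. By Chebyshev's integral inequality, it exceeds the mean with respect to $\diff t$, which is $\log2$. The function $\ell$ is smooth, has zero integral, equals $\sqrt{\log(1/s)}$ near $0$, and vanishes near $\frac\pi2$.

Define functions $t(x)$ on $[0,x_1]$ and $s(x)$ on $[x_1,x_2]$ by
\[
x=\frac12\int_0^t\frac{m(u)}{\sqrt{\sin u}}\,\diff u,\qquad x=x_1+\frac1{\sqrt2}\int_0^sn(u)\,\diff u ,
\]
where $t(x_1)=\pi$ and $s(x_2)=\frac\pi2$. The numbers $x_1,x_2$ do not depend on $\eta$. The poles of $S^2$ will be at $x=\pm x_2$. We set
\[
\Pi_\eta(x,p)=
\begin{cases}
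(\sigma^2-p^2)\sin t-2p\sigma\cos t, & 0\le x\le x_1,\\[2pt]
\frac12-2(p-\frac12)^2/\cos^2s, & x_1\le x<x_2 .
\end{cases}
\]
At $x=x_1$ both formulas give $2p(1-p)$ for $p\ge-\nu/4$. Near $x_2$, the second one describes the cotangent circle bundle of radius $\frac12$ of the round sphere near a pole. In particular, the hypersurface is smooth over the poles. We denote by $\Pi_0$ the function obtained with $m=n=1$ and $\sigma=1-|p|$.

For $x\le x_1$ we have $\Pi_\eta=2\ell_1\ell_2$, where
\[
\ell_1=\sigma\sin\tfrac t2-p\cos\tfrac t2,\qquad \ell_2=\sigma\cos\tfrac t2+p\sin\tfrac t2
\]
are concave in $p$. Their Wronskian is $\pm(\sigma-p\sigma')$, and $\sigma-p\sigma'\ge\sigma(0)=1$ by concavity. Where $\ell_1,\ell_2\ge0$, we get
\[
D(\Pi_\eta)=4(\sigma-p\sigma')^2-8\ell_1\ell_2(\ell_1''\ell_2+\ell_1\ell_2'')\ge4 .
\]
For $x\ge x_1$ we have $D(\Pi_\eta)=4/\cos^2s\ge4$.

The interval $[a(x),b(x)]$ is given by $\frac t2-\frac\pi2\le\arg(\sigma+ip)\le\frac t2$ for $x\le x_1$, and by $|p-\frac12|\le\frac12\cos s$ for $x\ge x_1$. Therefore:
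\begin{itemize}
\item[$(*)$] On $[0,x_1]$, $a$ increases from $-1$ to $0$ and $b$ increases from $0$ to $1$. On $[x_1,x_2]$, $a$ increases to $\frac12$ and $b$ decreases to $\frac12$. The derivatives $a'$ and $b'$ do not vanish in the interior of these intervals.
\end{itemize}
Direct differentiation gives
\begin{equation}\label{e:jets}
t'^2=\frac{4\sin t}{m^2},\qquad t''=\frac{2\cos t}{m^2}\Big(1+\frac{2\eta}m\Big),\qquad (s^2)''=\frac4{n^2}-\frac{4s}{n^3}\frac{\diff n}{\diff s}.
\end{equation}
The weights diverge at $t=0,\pi$ and at $s=0$. So $t$ is $C^2$ with vanishing 2-jet at $x=0$, and the same holds for $\pi-t$ and $s^2$ at $x=x_1$. Consequently, $\Pi_\eta$ is $C^2$.

By Lemma~\ref{l:integrals}, together with the substitution $t\mapsto\pi-t$ when $p<0$,
\[
A_{\Pi_\eta}(p)=\pi\sigma+\eta F(\sigma,|p|)+\pi\min\{p_+,1-p\}+\eta\,G(p).
\]
The first two terms come from $[0,x_1]$. Here $F$ is smooth on $\{\sigma>0,\ p\ge0\}$, and $F(1,0)=\pi(\log2-\kappa)\ne0$. The third term is Clairaut's integral for the round hemisphere. The last one is
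\[
G(p)=\sqrt2\int_0^{\pi/2}\sqrt{(\Pi_\eta)_+}\;\ell(s)\,\diff s .
\]
It does not depend on $\eta$, vanishes for $p\le0$, and is smooth on $(0,1)$. Our target is
\[
\bar A(p)=k\,(1-|p|)+\pi\min\{p_+,1-p\},\qquad k=\pi+\eta F(1,0).
\]
From now on we only use values of $\eta$ for which $k\notin\pi\Q$. There are arbitrarily small ones.

\subsection{Correcting the area}
Fix a small $\delta>0$. In this subsection, the constants $C$ may depend on $\delta$ but not on $\eta$. For a function $f$ of $p$ we write
\[
[f]=|f|+|pf'|+|p^2f''|,
\]
and we put $\lambda=1+\log(1/|p|)$.

\begin{lem}\label{l:error}
For $0<|p|\le1-\delta$, the error $R=\bar A-A_{\Pi_\eta}$ satisfies
\[
[R]\le C\big(\eta\,|p|\sqrt\lambda+\min\{|p|,\nu\}\big).
\]
\end{lem}

\begin{proof}
We have
\[
R=\pi(1-|p|-\sigma)+\eta\big(F(1,0)(1-|p|)-F(\sigma,|p|)\big)-\eta\,G .
\]
By the choice of $\sigma$, the first term has $[\,\cdot\,]\le C\min\{|p|,\nu\}$. The second one vanishes at $p=0$. Since $|\sigma'|+|p\sigma''|\le C$, it has $[\,\cdot\,]\le C\eta|p|$. For small $p>0$, put $z=\sqrt{p(1-p)}/(\frac12-p)$ and substitute $\tan s=rz$. This gives
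\[
G(p)=\frac{2p(1-p)}{\frac12-p}\int_0^1\sqrt{1-r^2}\;\frac{\ell(\arctan rz)}{1+r^2z^2}\,\diff r .
\]
As $(s\partial_s)^j\ell=O(\sqrt{\log(1/s)})$ for $j\le2$, we obtain $[G]\le Cp\sqrt\lambda$.
\end{proof}

Let $\tau=t$ if $p<0$, and $\tau=\pi-t$ if $p>0$. Choose a non-zero smooth function $\chi_0\ge0$ supported in $[\frac1{20},\frac1{10}]$. We set
\[
\chi(x,p)=\chi_0\Big(\frac{\tau}{\delta|p|}\Big)\quad\text{if }|x|<x_1\text{ and }0<|p|\le1-\delta,
\]
and $\chi=0$ if $|x|\ge x_1$ or $p=0$. On the support of $\chi$,
\begin{equation}\label{e:sector}
\Pi_\eta=(\sigma^2-p^2)\sin\tau+2|p|\sigma\cos\tau\in\big[\delta|p|,\,C|p|\big].
\end{equation}
Substituting $\tau=\delta|p|r$, we find
\[
B(p):=2\int_{x\ge0}\chi\sqrt{\Pi_\eta}\,\diff x=\delta|p|\int\sqrt{\Pi_\eta/\sin\tau}\;m(\tau)\,\chi_0(r)\,\diff r .
\]
Hence $B\ge|p|(1+\eta\lambda)/C$ and $[B]\le CB$. By Lemma~\ref{l:error}, the quotient $g=R/B$ satisfies
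\[
[g]\le C\,\frac{\eta\sqrt\lambda+\min\{1,\nu/|p|\}}{1+\eta\lambda}.
\]
We have $\eta\sqrt\lambda/(1+\eta\lambda)\le\sqrt\eta$. The remaining part of the fraction is at most $\sqrt\nu$ if $|p|\ge\sqrt\nu$. It is at most $\eta$ if $|p|\le\sqrt\nu$, because then $\lambda\ge\eta^{-2}$. Therefore
\begin{equation}\label{e:g}
\sup\,[g]\le C\sqrt\eta,\qquad\text{and}\qquad[g](p)\to0\ \text{ as }p\to0\text{ for fixed }\eta .
\end{equation}

For $|p|\le1-\delta$ we define
\[
\widetilde\Pi=f^2\,\Pi_\eta,\qquad f=1+g\chi .
\]
By construction $A_{\widetilde\Pi}=\bar A$, and the functions $a$ and $b$ are unchanged. Moreover,
\[
D(\widetilde\Pi)=f^3\big(f\,D(\Pi_\eta)-4\,\Pi_\eta\,\partial_p\Pi_\eta\,f_p-4\,\Pi_\eta^2\,f_{pp}\big).
\]
By \eqref{e:sector} and \eqref{e:g}, this is positive when $\eta$ is small.

It remains to define $\Pi$ for $|p|$ near $1$. Put $u=x$ if $p<0$, and $u=|x|-x_1$ if $p>0$. Consider the paraboloids
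\[
\Pi^{\mathrm{cap}}=\kappa_\pm^2\big(2(1-|p|)-u^2\big),\qquad\kappa_-=\frac k\pi,\quad\kappa_+=\frac{k+\pi}{2\pi},
\]
where the sign is that of $p$. Their half area is exactly $\bar A$.

\begin{lem}\label{l:caps}
If $\delta$ is small, and $\eta$ is small in terms of $\delta$, there is a function $\Pi$ that equals $\widetilde\Pi$ for $|p|\le1-2\delta$, equals $\Pi^{\mathrm{cap}}$ for $|p|\ge1-\delta$, and satisfies $A_\Pi=\bar A$, $D(\Pi)>0$ on $\{\Pi\ge0\}$, and $(*)$. It is $C^2$ for $p\ne0$, and smooth for $x\ne0,\pm x_1$.
\end{lem}

\begin{proof}
We use the coordinates $U=u/\sqrt\delta$ and $V=(1-|p|)/\delta\in[1,2]$. Near $u=0$ and $|p|=1$, on either side of $u=0$, the function $\Pi_0$ is smooth and equals $2(1-|p|)-u^2$ to leading order. Thus, as $\delta\to0$, the function $\Pi_0/\delta$ converges to $2V-U^2$, smoothly on compact subsets of $\{U\ge0\}$ and of $\{U\le0\}$. For fixed $\delta$, as $\eta\to0$, the function $\widetilde\Pi$ converges to $\Pi_0$ in this range of $p$. The convergence is uniform together with all $p$-derivatives, and smooth away from $u=0$. Moreover $\kappa_\pm\to1$.

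Let $\psi(V)\in[0,1]$ be a smooth function equal to $0$ near $1$ and to $1$ near $2$, and set
\[
\Pi^1=\psi\,\widetilde\Pi+(1-\psi)\,\Pi^{\mathrm{cap}}.
\]
It is negative for $|U|\ge3$. For $|U|\le3$, the function $\Pi^1/\delta$ is as close as we wish to $2V-U^2$, together with two $V$-derivatives. Near the zero set, where $|U|>1$, it is close in $C^3$. Hence $h=\bar A/A_{\Pi^1}$ is $C^2$-close to $1$ as a function of $V$. It equals $1$ near $V=1$ and near $V=2$.

We take $\Pi=h^2\Pi^1$ for $V\in[1,2]$. Then $\Pi/\delta$ is still close to $2V-U^2$ in the above sense. The quantity $D$ is invariant under the rescaling, so $D(\Pi)>0$. Both partial derivatives of $\Pi$ are non-zero on the zero set, with the same signs as for $\Pi_0$, and this gives $(*)$. The regularity follows from that of $\Pi_\eta$, since the support of $\chi$ accumulates on $\{x=0,\pm x_1\}$ and on $\{p=0\}$ only at the three points $(0,0)$ and $(\pm x_1,0)$.
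\end{proof}

\subsection{The energy level}
We fix $\delta$, $\eta$ and $\Pi$ as in Lemma~\ref{l:caps}, and let $\Sigma\subset\Tan^*S^2$ be the associated hypersurface. Each of its fibers is a closed convex curve of positive curvature.

\begin{lem}\label{l:C2}
The hypersurface $\Sigma$ is of class $C^2$ and transverse to the fibers.
\end{lem}

\begin{proof}
This is clear except at the points with $y=p=0$ and $x\in\{0,\pm x_1\}$. Near $x=0$, regard $\Pi$ as a function of $(t,p)$:
\[
\Pi=\Pi_\eta+\Delta,\qquad\Pi_\eta=t-2p+O(t^2+p^2),\qquad\Delta=(f^2-1)\,\Pi_\eta .
\]
Here $\Pi_\eta$ is smooth in $(t,p)$, and $\Delta$ is supported in a sector on which $t$, $|p|$ and $\Pi$ are comparable. By \eqref{e:g}, at the origin we have
\[
\Delta=o(|p|),\qquad\nabla\Delta=o(1),\qquad\nabla^2\Delta=o(1/|p|).
\]
By the implicit function theorem, the equation $\Pi=v$ has a $C^1$ solution $p=P(t,v)$ near the origin, smooth off the origin. Its second derivatives are bounded outside the sector, and are $o(1/|p|)$ inside it.

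The hypersurface is the graph of $P(t(x),y^2)$. The second derivatives of this function with respect to $xx$, $xy$ and $yy$ are
\[
P_t\,t''+P_{tt}\,t'^2,\qquad 2y\,t'P_{tv},\qquad 2P_v+4y^2P_{vv}.
\]
By \eqref{e:jets}, $t''\to0$ and $t'^2\le Ct$. In the sector, $t$ and $y^2$ are $O(|p|)$. So the three expressions tend to $0$, $0$ and $-1$ at the origin, and the graph is $C^2$.

On the side $x\le x_1$ of $x_1$, the same argument applies with $\pi-t$ in place of $t$, and gives the limits $0$, $0$ and $1$. On the side $x\ge x_1$, the hypersurface is the graph of a smooth function of $(s^2,y^2)$, and \eqref{e:jets} gives the same limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:six}]
Choose a smooth rotationally invariant 1-form $\alpha$ whose graph lies inside $\Sigma$. Let $N$ be the fiberwise gauge function of $\Sigma$ centered at $\alpha$. Away from the graph of $\alpha$, the function $N^2$ is $C^2$ and has positive definite fiberwise Hessian. Let $\Theta$ be smooth, convex and non-decreasing, constant near $0$, and equal to the identity on $[\frac14,\infty)$. Let $\chi_1\ge0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For small $\epsilon>0$,
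\[
H(q,\xi)=\Theta(N^2)+\epsilon\,\chi_1(N^2)\,|\xi-\alpha_q|^2
\]
is a rotationally symmetric $C^2$ Tonelli Hamiltonian with $H^{-1}(1)=\Sigma$. Its Legendre dual $L$ is a $C^2$ Tonelli Lagrangian, smooth outside the fibers over $x=0,\pm x_1$. Since $H<1$ on the graph of $\alpha$, we have $e_0(L)<1$.

By $(*)$, the critical points of $a$ and of $b$ are $0$ and $\pm x_1$. This gives six periodic orbits along parallels. The one with $x=0$ and $p=0$ has $\dot\varphi>0$ and angular momentum $-\frac12$. Its action, which is the integral of the Liouville form along it, equals $-\pi$. Therefore $1<c(L)$.

There are no other periodic orbits. The levels $p=\pm1$ consist of three of the six orbits. On the level $p=0$, the remaining orbits are heteroclinic between $x=0$ and $x=\pm x_1$. Each level $p\in(-1,0)$ is a torus, and \eqref{e:rotation} gives $\Delta\varphi=-2\bar A'(p)=-2k$. Each level $p\in(0,1)$ consists of two tori, with $\Delta\varphi=-\bar A'(p)=k\pm\pi$ for $p\ne\frac12$. For $p=\frac12$ the tori pass over the poles, and by continuity their return map is the rotation by $k+\pi$. Since $k\notin\pi\Q$, none of these tori contains a periodic orbit.
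\end{proof}

\end{document}
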